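\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rel}[1]{\mathbb{#1}}
\newcommand{\Rmin}{R_{\min}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\Aut}{Aut}

\title[When two obstructions are enough]{Bounded width for ordered infinite-domain CSPs:\\ when two obstructions are enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize bounded width for the first-order expansions of every finitely bounded ordered free amalgamation structure, in any arity and with any positive number of linear orders. Such a template has bounded width if, and only if, it pp-constructs neither linear equations over a finite field nor the relation $x>y\vee x>z$ over the rationals. This gives a common generalization of the theorem of Barto and Kozik for finite templates and of the Datalog classification for expansions of $(\mathbb Q;<)$. None of these templates has canonical pseudo-WNU polymorphisms, and our proof uses neither canonical functions nor the Ramsey property of the template.
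\end{abstract}

\maketitle

\section{Introduction}

A satisfactory theory of an algorithm should name the reasons for which it can fail. For local consistency checking and constraint satisfaction problems (CSPs) with a finite template, there is exactly one reason. Feder and Vardi~\cite{FV} showed that the algorithm cannot solve systems of linear equations, and Barto and Kozik~\cite{BK14} proved that it solves every finite-template CSP which cannot simulate such systems. Templates on which the algorithm succeeds at some fixed level are said to have \emph{bounded width}.

Many problems from scheduling and from temporal and spatial reasoning need an infinite template. The usual setting for them is that of the Bodirsky--Pinsker conjecture, which concerns first-order reducts of finitely bounded homogeneous structures~\cite{Book}. One would like to know the reasons for the failure of local consistency there as well. Mottet, Nagy, Pinsker, and Wrona~\cite{MNPW} showed that \emph{canonical} pseudo-WNU polymorphisms of all arities imply bounded width. For reducts of unary structures and for the logic MMSNP, they deduced that linear equations are again the only obstacle.

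A linear order changes the picture in two ways. First, it rules out canonical pseudo-WNU polymorphisms, even for a template as simple as $(\mathbb Q;<)$. Second, it brings a new obstacle. Let
\[
\Rmin:=\{(x,y,z)\in\mathbb Q^3\mid x>y\vee x>z\}.
\]
The CSP of $(\mathbb Q;\Rmin)$ is a scheduling problem with and/or precedence constraints. It is solvable in polynomial time and does not simulate linear equations, yet it does not have bounded width~\cite{BKara}. Bodirsky and Rydval~\cite{BR} classified the reducts of $(\mathbb Q;<)$ of bounded width, and showed that no set of identities describes them.

In the present article we ask whether anything else can go wrong when orders interact with further structure, such as colours, edges, hyperedges, or other orders. For a large class of templates the answer is no.

\subsection{Results}

An \emph{ordered free amalgamation structure} is the generic structure that carries finitely many relations and $d\geq1$ linear orders, and omits finitely many irreducible configurations. Examples are $(\mathbb Q;<)$ with a generic colouring, the ordered random graph and hypergraphs, the ordered $K_n$-free graphs, and the generic permutation. A \emph{first-order expansion} of such a structure can express the orders and the orbits, and may have any finite number of further first-order definable relations. Precise definitions are given in Section~\ref{sect:prelims}. We write $\rel L_p$ for the structure $(\mathbb Z_p;\{(x,y,z)\mid x+y=z\},\{1\})$.

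\begin{theorem}\label{thm:main}
Let $\rel A$ be a first-order expansion of an ordered free amalgamation structure $\rel B$. Let $K$ bound the arities of the relations of $\rel A$ and $\rel B$ and the sizes of the configurations omitted by $\rel B$. The following are equivalent.
\begin{enumerate}
\item $\rel A$ has bounded width.
\item $\rel A$ pp-constructs neither $(\mathbb Q;\Rmin)$ nor $\rel L_p$ for any prime $p$.
\item Every instance of $\Csp(\rel A)$ with a $3K$-consistent family has a solution.
\end{enumerate}
\end{theorem}

Finite templates are covered: after passing to a core with constants, use the elements as colours and add a generic order which no other relation mentions. At the other extreme, with no relations besides one order, we obtain the expansions of $(\mathbb Q;<)$. In general, a single constraint may mix order comparisons and relations of any arity in an arbitrary way.

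Both obstructions are computationally hard, so the failure of local consistency has a price.

\begin{corollary}\label{cor:hard}
Let $\rel A$ be as in Theorem~\ref{thm:main}. If $\rel A$ does not have bounded width, then $\Csp(\rel A)$ is hard for $\mathrm P$, or for $\mathrm{Mod}_p\mathrm L$ for some prime $p$, under logspace reductions.
\end{corollary}

The proof of Theorem~\ref{thm:main} has two parts. In the absence of $\Rmin$, we show that the orders of a solution can be chosen before anything else is known about it, with no loss in the level of consistency. What remains is a finite problem whose values are orbits. We cannot simply apply the theorem of Barto and Kozik to it, since a pp-formula over orbits need not be realizable by elements. Instead, we give a proof of that theorem which uses only tree-shaped formulas, and these are always realizable. If the proof gets stuck, it produces one of two patterns. We then glue copies of the pattern along long paths, which free amalgamation permits, and obtain linear equations.

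We do not characterize bounded width for the entire range of the Bodirsky--Pinsker conjecture. Our proof needs free amalgamation, and it needs the orders and orbits to be expressible in the template. Whether (1) and (2) are equivalent for all first-order reducts of finitely bounded homogeneous structures remains open.

\subsection{Related results}

Local consistency for $\omega$-categorical templates goes back to~\cite{BD}. Bounded width was characterized by canonical polymorphisms for reducts of the random graph and the random tournament in~\cite{MP}, and for unary structures and MMSNP in~\cite{MNPW}. Reducts of certain uniform hypergraphs are treated in~\cite{MNP}. In none of these cases can the template define a linear order. Sufficient conditions that do not mention canonicity, such as chains of quasi J\'onsson operations, were obtained in~\cite{NPW}.

On the ordered side, the closest result is the classification of~\cite{BR}. It covers all reducts of $(\mathbb Q;<)$, including those that cannot express $<$, but no further structure. Its positive cases are the Ord-Horn templates of~\cite{NB} and the templates with a constant polymorphism. Our Lemma~\ref{lem:convex} extends the convexity of Ord-Horn constraints to the present setting. Combinations of finite and temporal templates have recently been studied with respect to fixed-point logic~\cite{BG}.

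Section~\ref{sect:solve} owes its plan to the finite theory. Prague instances and the division into an absorbing and a non-absorbing case come from~\cite{BK14,Barto}. Lemma~\ref{lem:linked} is a form of the absorption theorem~\cite{BK12}, and its proof follows the idea behind Zhuk's central subuniverses~\cite{Zhuk}. The description of absorption by essential relations is from~\cite{BKazda}. What is new there is that every step is carried out by tree formulas, with no operation on the orbits. Reproving a finite theorem in a form that can be lifted is also the strategy of Dorochko and Wrona~\cite{DW} for first-order definability.

\subsection{Organisation of the present article}

Section~\ref{sect:prelims} fixes the terminology. In Section~\ref{sect:orders} we show how to choose the orders. Section~\ref{sect:trees} introduces tree formulas and turns the two patterns into pp-constructions. Section~\ref{sect:solve} solves consistent instances in the absence of the patterns. Theorem~\ref{thm:main} and Corollary~\ref{cor:hard} are proved in Section~\ref{sect:app}.

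\section{Preliminaries}\label{sect:prelims}

\subsection{Structures and model-theoretic notions}

Fix a finite relational signature $\tau$ and $d\geq 1$. An \emph{ordered $\tau$-structure} is a $\tau$-structure together with linear orders $<_1,\dots,<_d$. It is \emph{irreducible} if any two distinct elements occur together in a tuple of some relation from $\tau$.

Let $\mathcal F$ be a finite set of finite irreducible ordered $\tau$-structures. Let $\cK$ be the class of finite ordered $\tau$-structures into which no member of $\mathcal F$ embeds, and assume that $\cK$ has a non-empty member. Given two members of $\cK$ with a common substructure, take their union over it, add no further tuples, and extend each order in any way. The result is in $\cK$, since each of its irreducible substructures lies on one side. We call it a \emph{free amalgam}.

The Fra\"iss\'e limit $\rel B$ of such a class $\cK$ is an \emph{ordered free amalgamation structure}. We denote its domain by $A$. By an \emph{orbit} we mean an orbit of tuples under $\Aut(\rel B)$. Since $\rel B$ is homogeneous, orbits correspond to atomic types, and there are finitely many in each arity. Free amalgamation over the empty set gives the following fact, which we call \emph{free placement}: given a tuple and finitely many parameters, some tuple in the same orbit avoids the parameters and is interleaved with them in any prescribed way in each of the orders. In particular, each $(A;<_i)$ is isomorphic to $(\mathbb Q;<)$.

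A formula is \emph{primitive positive} (pp) if it uses only atomic formulas, conjunction, and existential quantification. A \emph{first-order expansion} of $\rel B$ is a structure $\rel A$ on $A$ with finitely many relations, each a union of orbits, in which every order $<_i$ and every orbit is pp-definable. The last condition holds, for instance, if $\rel A$ contains the orders, the relations from $\tau$, and the complements of the latter. From now on, $\rel A$, $\rel B$, and $K$ are as in Theorem~\ref{thm:main}.

\begin{example}
No such $\rel A$ has a canonical pseudo-WNU polymorphism in the sense of~\cite{MNPW}. Suppose there is one, of arity $n\geq3$. Consider points of a single orbit on which all orders agree and no two of which are related in $\tau$. All lists of $n$ pairs of such points with one descending pair and $n-1$ ascending pairs are sent to a single orbit $O$.

Take $n$ sequences $x_0,\dots,x_n$ with $x_n<x_0$, the $i$-th of which descends only in its $i$-th step. Their image shows that $O$ is descending. Now take $n$ sequences $x_0,x_1,x_2$ with $x_0<x_2$, where the first step descends only in the first sequence and the second step only in the second. Their image satisfies both $x_0>x_1>x_2$ and $x_0<x_2$, which is absurd.
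\end{example}

\subsection{CSP, consistency, bounded width}

An \emph{instance} of $\Csp(\rel A)$ is a conjunction $\varphi$ of atomic formulas over a finite set $V$ of variables. An \emph{$L$-consistent family} for $\varphi$ consists of non-empty pp-definable relations $D_U\subseteq A^U$, for all $U\subseteq V$ with $1\leq|U|\leq L$, such that
\begin{itemize}
\item the projection of $D_U$ onto $U'$ is $D_{U'}$ whenever $\emptyset\neq U'\subseteq U$, and
\item every element of $D_U$ satisfies all conjuncts of $\varphi$ whose variables lie in $U$.
\end{itemize}
The local consistency algorithm finds such a family whenever there is one. A template has \emph{bounded width} if, for some $L$, every instance with an $L$-consistent family has a solution. For $\omega$-categorical templates this is equivalent to the definability of the unsatisfiable instances in Datalog~\cite{BD}.

\subsection{Primitive positive constructions}

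A structure $\rel H$ is \emph{pp-constructed} by $\rel A$ if it is homomorphically equivalent to a structure on some $A^n$ whose relations are pp-definable in $\rel A$. We use the following known facts about finite or $\omega$-categorical structures with a finite signature.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item The relation ``pp-constructs'' is transitive. If $\rel A$ pp-constructs $\rel H$, then $\Csp(\rel H)$ reduces to $\Csp(\rel A)$ in logarithmic space, and bounded width passes from $\rel A$ to $\rel H$~\cite{BOP,LZ,Book}.
\item Neither $\rel L_p$~\cite{FV} nor $(\mathbb Q;\Rmin)$~\cite{BKara} has bounded width.
\item Suppose that a finite structure contains all singleton unary relations and pp-constructs no $\rel L_p$. Then for every $n\geq3$ it has an $n$-ary polymorphism $w$ satisfying $w(x,\dots,x)=x$ and
\[w(y,x,\dots,x)=w(x,y,x,\dots,x)=\dots=w(x,\dots,x,y)\]
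\textup{(}\cite{MM,KKVW,BOP}, as summarized in~\cite[Section~2]{MNPW}\textup{)}.
\end{enumerate}
\end{theorem}

\section{Fixing the Orders}\label{sect:orders}

Throughout this section we assume that $\rel A$ does not pp-construct $(\mathbb Q;\Rmin)$. In particular, for no $i$ does it pp-define the relation $q<_ip\vee q'<_ip$, or the same relation for the reverse of $<_i$.

\subsection{Convexity}

Let $R\subseteq A^W$ be non-empty and pp-definable. For $x,y\in W$ we write $x\sqsubseteq_iy$ if all tuples of $R$ satisfy $x\leq_iy$. A conjunction of order atoms is \emph{possible} if some tuple of $R$ satisfies it. Thus $x<_iy$ is possible exactly when $y\not\sqsubseteq_ix$.

\begin{lemma}\label{lem:convex}
If $x<_iy$ and $z<_jw$ are possible but their conjunction is not, then $i=j$, $w\sqsubseteq_ix$, and $y\sqsubseteq_iz$.
\end{lemma}

\begin{proof}
We first show that two possible atoms $x<_iw$ and $z<_iw$ with the same upper end are jointly possible. Suppose not, and drop the index $i$. Let $Q_0(q,p,p')$ state that some tuple of $R$ satisfies $q<w$, $x<p$, and $z<p'$. Every tuple of $R$ satisfies $w\leq x$ or $w\leq z$, so $Q_0$ implies $q<p\vee q<p'$.

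Conversely, let $q<p$, and take a tuple of $R$ with $z<w$. By free placement, we can put its entries up to $z$ below both $p$ and $p'$, and its other entries between $q$ and $p$. This witnesses $Q_0(q,p,p')$, and the case $q<p'$ is symmetric. So $Q_0$ defines $q<p\vee q<p'$, a contradiction. Dually, two possible atoms with the same lower end are jointly possible.

Now consider the atoms in the statement. Let $Q(p,q,p',q')$ state that some tuple of $R$ satisfies
\[
x<_ip,\qquad q<_iy,\qquad z<_jp',\qquad q'<_jw.
\]
Every tuple of $R$ satisfies $y\leq_ix$ or $w\leq_jz$. Hence $Q$ implies
\begin{equation}\label{eq:or}
q<_ip\ \vee\ q'<_jp'.
\end{equation}
Suppose that the conclusion of the lemma fails. We claim that then \eqref{eq:or} implies $Q$, provided that $p'$ and $q'$ lie above $p$ and $q$ in the order $<_j$.

Assume first that $i\neq j$. If $q<_ip$, take a tuple with $z<_jw$. In the order $<_i$, put all its entries between $q$ and $p$. In the order $<_j$, put the entries up to $z$ below $p'$ and the others above $q'$. The case $q'<_jp'$ is symmetric.

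Assume next that $i=j$. By the symmetry between the two atoms, we may suppose that $w\not\sqsubseteq x$, so $x<w$ is possible.
\begin{itemize}
\item If $q<p$, take a tuple with $x<w$ and $z<w$. Put the entries below $w$ between $q$ and $p$, and the others above $q'$.
\item If $q'<p'$, take a tuple with $x<y$ and $x<w$. Put the entries up to $x$ below $p$, and the others between $q'$ and $p'$.
\end{itemize}
Both tuples exist by the first part of the proof, and in both cases $Q$ holds. This proves the claim.

Finally, consider the formula
\[
\exists p',q'\ \big(Q(p,q_1,p',q')\wedge Q(p,q_2,q',p')\big).
\]
It implies $q_1<_ip\vee q_2<_ip$, because $q'<_jp'$ and $p'<_jq'$ are incompatible. Conversely, if one of the two disjuncts holds, choose $p',q'$ high in the order $<_j$, and order them so that \eqref{eq:or} also holds for the other conjunct. So the formula defines $q_1<_ip\vee q_2<_ip$, a contradiction.
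\end{proof}

\begin{corollary}\label{cor:convex}
Let $E$ be a set of strict order atoms on $W$. Suppose that for each $i$, the digraph formed by $\sqsubseteq_i$ and the $<_i$-atoms of $E$ has no directed cycle through an atom of $E$. Then $\bigwedge E$ is possible.
\end{corollary}

\begin{proof}
Add the atoms to $R$ one at a time. By Lemma~\ref{lem:convex}, adding a possible atom $x<_iy$ leaves $\sqsubseteq_j$ unchanged for $j\neq i$, and enlarges $\sqsubseteq_i$ only by consequences of transitivity. The assumption therefore guarantees that the next atom is still possible.
\end{proof}

\subsection{Unfoldings}

Let $(D_U)$ be an $L$-consistent family on $V$, where $L\geq3$. Write $u\preceq_iv$ if all elements of $D_{\{u,v\}}$ satisfy $u\leq_iv$. This is a quasi-order. We call the family \emph{reduced} if it forces no two distinct variables to be equal. In that case each $\preceq_i$ is a partial order.

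Suppose that every element of a set is assigned a \emph{sort} in $V$. A \emph{copy} of $U\subseteq V$ is a subset which the sort map sends bijectively onto $U$. An \emph{unfolding} is a finite sorted set covered by \emph{bags}, each a copy of a set of size between $1$ and $L$. The bags are the nodes of a tree, adjacent bags are nested, and the bags containing any given point form a subtree. A \emph{solution} of the unfolding maps its points to $A$ so that every bag which is a copy of $U$ is mapped into $D_U$. The set of solutions is pp-definable. By consistency, its projection onto such a bag is all of $D_U$.

\begin{lemma}\label{lem:interpolation}
Let $\tilde u,\tilde v$ be points of an unfolding, of sorts $u,v$. If all solutions satisfy $\tilde u\leq_i\tilde v$, then $u\preceq_iv$.
\end{lemma}

\begin{proof}
Let $R$ be the set of solutions, and drop the index $i$. We use induction on the distance in the tree between the bags containing $\tilde u$ and those containing $\tilde v$. The case of a common bag is clear. Otherwise, take the first edge of a shortest path between the two subtrees, and let $S$ be the intersection of its two bags. Then $S$ contains neither $\tilde u$ nor $\tilde v$, and it splits the unfolding into two sides, one containing each of them. It suffices to find $z\in S$ with $\tilde u\sqsubseteq z\sqsubseteq\tilde v$, since the induction hypothesis applies to both pairs.

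Suppose there is no such $z$. Let $S_2:=\{z\in S\mid \tilde u\sqsubseteq z\}$ and $S_1:=S\setminus S_2$. Consider the atoms $z<\tilde u$ for $z\in S_1$ and $\tilde v<z'$ for $z'\in S_2$. A cycle through one of them would require $\tilde u\sqsubseteq z$, $z'\sqsubseteq\tilde v$, or $z'\sqsubseteq z$, for some $z\in S_1$, $z'\in S_2$. Each of these is false. By Corollary~\ref{cor:convex}, there is a solution in which no value of $S$ lies in the closed interval between the values of $\tilde u$ and $\tilde v$.

Form a free amalgam of the images of the two sides over the image of $S$. We may order it so that $\tilde v$ precedes $\tilde u$, since they lie in the same gap of $S$. Embedding the amalgam into $\rel B$ gives a solution with $\tilde v<\tilde u$, a contradiction.
\end{proof}

Given linear orders $\prec_1,\dots,\prec_d$ on $V$, call $a\in A^U$ \emph{increasing} if $u\prec_iv$ implies $a(u)<_ia(v)$ for all $u,v\in U$ and all $i$.

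\begin{proposition}\label{prop:skeleton}
Let $(D_U)$ be a reduced $L$-consistent family, and let $\prec_i$ be any strict linear order extending $\preceq_i$, for each $i$. Then there is an $L$-consistent family $(D'_U)$ with $D'_U\subseteq D_U$ which consists of increasing tuples.
\end{proposition}

\begin{proof}
Every unfolding has a solution that is increasing on all bags. Indeed, the required atoms strictly increase the sort with respect to $\prec_i$. By Lemma~\ref{lem:interpolation}, the relation $\sqsubseteq_i$ of the unfolding never decreases it. So Corollary~\ref{cor:convex} applies.

For an unfolding with a distinguished bag that is a copy of $U$, project the set of these solutions onto that bag. Let $D'_U$ be the intersection of all such projections. Gluing two unfoldings along their distinguished bags intersects the projections, and there are only finitely many orbits. Hence $D'_U$ is the projection for a single unfolding, so it is non-empty and pp-definable.

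Let $U'\subseteq U$. Attach the unfolding for $U'$ to the distinguished bag of the unfolding for $U$. Reading the result from either of the two bags shows that $D'_U$ projects onto $D'_{U'}$.
\end{proof}

\section{Tree Formulas and Two Patterns}\label{sect:trees}

In this section and the next we fix linear orders $\prec_i$ on $V$ and a $3K$-consistent family $(D_U)$ of increasing tuples.

\subsection{Tree formulas}

Let $\Lambda_U$ be the finite set of orbits contained in $D_U$. We call its elements \emph{labels}. A label is the same as a member of $\cK$ with domain $U$ and orders $\prec_i$, so it can be restricted to subsets of $U$. A \emph{face} is a non-empty subset of $V$ of size at most $K$. For faces $X,Y$ put
\[
R_{XY}:=\{(t|_X,t|_Y)\mid t\in\Lambda_{X\cup Y}\}\subseteq\Lambda_X\times\Lambda_Y .
\]
Labels related by $R_{XY}$ are \emph{neighbours}.

A \emph{tree formula} is a finite tree with a face at each node, a prescribed label at some nodes, and a list of nodes called \emph{ports}. A \emph{realization} gives each node a label of its face, so that the prescriptions are respected and adjacent nodes carry neighbours. The formula \emph{defines} the set of restrictions of its realizations to the ports. From now on, \emph{definable} always refers to tree formulas. Definable relations are closed under projection, under composition in any coordinate, and under restriction of a coordinate to a definable set. Singletons and the equality relation are definable.

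Each tree formula has an associated unfolding, its \emph{gadget}. It has a copy of $X$ for each node with face $X$. For each edge with faces $X,Y$, it has a copy of $X\cup Y$ made up of the bags of the two ends. We also require the prescribed labels, which are pp-definable in $\rel A$. So the gadget is a pp-formula over $\rel A$, and each of its solutions yields a realization. Conversely, a realization extends to a choice of labels for all bags, and these agree on overlaps.

Two points are \emph{adjacent} if they lie in a common bag. As in every tree decomposition, any set of pairwise adjacent points of a gadget lies in a single bag.

\subsection{Gluing gadgets}

Consider a tree formula whose ports all have the face $X$, and let $M\subseteq X$. The formula is \emph{$M$-separated} if the bags of the ports contain a common copy of $M$, and distinct ports are at distance at least $4$ once this copy is deleted.

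\begin{lemma}\label{lem:glue}
Let $\rel H$ be a finite structure, and let $P\subseteq\Lambda_X$ consist of labels with the same restriction to $M$. Let $\iota\colon H\to P$ and $\kappa\colon P\to H$ be maps. Suppose that for each relation $S$ of $\rel H$, some $M$-separated formula defines a relation $S'$ on $P$ with $\iota(S)\subseteq S'$ and $\kappa(S')\subseteq S$. Then $\rel A$ pp-constructs $\rel H$.
\end{lemma}

\begin{proof}
The gadgets pp-define a structure on $A^X$. It maps homomorphically to $\rel H$: send a tuple whose orbit is in $P$ to the image of that orbit under $\kappa$, and all other tuples anywhere.

For the other direction, take a copy $X_h$ of $X$ for each $h\in H$, labelled by $\iota(h)$. These copies share one copy $\tilde M$ of $M$ and are otherwise disjoint. For each tuple $(h_1,\dots,h_m)$ of each relation of $\rel H$, attach a new copy of the corresponding gadget, identifying its $j$-th port with $X_{h_j}$. Label its bags according to a realization with port labels $\iota(h_1),\dots,\iota(h_m)$. Call the resulting set $W$, and call a point \emph{inner} if it lies in no $X_h$.

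A bag of a gadget meets at most one port outside $\tilde M$, and bags meeting different ports outside $\tilde M$ share no inner point. So every overlap created by the gluing lies within some $X_h$, and the labels agree on all overlaps.

We claim that any set $Y$ of pairwise adjacent points of $W$ lies in a bag. If $Y$ has no inner point, it lies in some $X_h$. Otherwise $Y$ lies in the gadget containing its inner points. These are pairwise adjacent, so by separation they have neighbours outside $\tilde M$ in at most one port of the gadget. Hence $Y$ was already pairwise adjacent in the gadget, and the claim follows.

Turn $W$ into a $\tau$-structure by taking the union of the labels. Define $<_i$ on $W$ by comparing sorts with respect to $\prec_i$, breaking ties arbitrarily. Each bag then induces its label. By the claim, each irreducible substructure lies in a bag, so $W$ belongs to $\cK$. An embedding of $W$ into $\rel B$ solves all the gadgets. Sending $h$ to the image of $X_h$ is the required homomorphism.
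\end{proof}

We obtain separated formulas as follows. A \emph{connector} is a formula with two ports of face $X$. Its \emph{core} is the set of sorts at which the bags of the two ports have the same point. The core of a composition of connectors is the intersection of their cores.

Let a connector have core $M$, and compose four copies of it. Outside the copy of $M$, the five successive ports are disjoint. A path between the two outer ones must meet the three others, so its length is at least $4$. This proves:
\begin{itemize}
\item[$(\ast)$] If all ports of a formula share a copy of $M$, then appending four copies of a connector with core $M$ to each port, in either direction, yields an $M$-separated formula.
\end{itemize}

\subsection{The two patterns}

\begin{lemma}[Clause pattern]\label{lem:clause}
Let $B\subseteq P\subseteq\Lambda_X$. Suppose that the relation
\[
O:=\{(a_1,a_2,a_3)\in P^3\mid a_j\in B\text{ for some }j\}
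\]
is definable. Suppose also that some definable $N\subseteq P^2$ meets $B\times P$ and $P\times B$ but not $B^2$. Then $\rel A$ pp-constructs $\rel L_2$.
\end{lemma}

\begin{proof}
Choose $(t,c),(f,b)\in N$ with $t,b\in B$, so that $c,f\notin B$. Fix formulas for $O$ and $N$. For $1\leq i<j\leq3$, let $O_{ij}$ be the connector obtained from $O$ by prescribing $f$ at the remaining port. Put
\begin{align*}
I_{ij}(y,y')&:=\exists z\ \big(N(y,z)\wedge O_{ij}(z,y')\big),\\
N'(y,y')&:=\exists z,z'\ \big(N(y,z)\wedge O_{12}(z,z')\wedge N(y',z')\big).
\end{align*}
The relation $I_{ij}$ contains $(t,t)$ and $(f,f)$, and it implies $y\in B\rightarrow y'\in B$. The relation $N'$ contains $(t,f)$, $(f,t)$, and $(f,f)$, and it misses $B^2$.

Let $I$ be the composition of $I_{12}$, $I_{13}$, and $I_{23}$. Its core $M$ consists of the sorts whose point is shared by all three ports of $O$ and also by both ports of $N$. The ports of $N'$ share these points too. All labels in $P$ agree on $M$, because any two of them occur at the first two ports of $O$.

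Apply $(\ast)$ to $O$ with the implications $I$ pointing outwards, and to $N'$ with the implications pointing inwards. Let $\iota(1):=t$ and $\iota(0):=f$, and let $\kappa$ be the indicator function of $B$. By Lemma~\ref{lem:glue}, $\rel A$ pp-constructs
\[(\{0,1\};\ x\vee y\vee z,\ \neg x\vee\neg y).\]
This structure pp-defines every Boolean relation~\cite{Schaefer}, and hence those of $\rel L_2$.
\end{proof}

\begin{lemma}[Quasigroup pattern]\label{lem:latin}
Let $\alpha$ be a definable equivalence relation on $P\subseteq\Lambda_X$ with at least two classes. Suppose that the preimage in $P^3$ of the graph of a quasigroup operation on $P/\alpha$ is definable. Then $\rel A$ pp-constructs $\rel L_p$ for some prime $p$.
\end{lemma}

\begin{proof}
Fix a formula $G$ for the preimage. Prescribing a label at one port gives a connector $G_{ij}$ between the other two, which induces a bijection of $P/\alpha$. So $G_{ij}$ composed with its inverse defines $\alpha$.

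Composing these three connectors gives a connector for $\alpha$ whose core $M$ consists of the sorts shared by all ports of $G$. Any two labels in $P$ occur at the first two ports of $G$, so they agree on $M$. Each $\alpha$-class is definable. By $(\ast)$ and Lemma~\ref{lem:glue}, $\rel A$ pp-constructs the structure $\rel H$ on $P/\alpha$ formed by the graph of the quasigroup and all singletons.

Suppose that $\rel H$ pp-constructs no $\rel L_p$. Take $w$ as in Theorem~\ref{thm:known}(3), of an arity $n\geq3$ divisible by $|H|$. Fix $u\in H$, and define
\[(x\cdot u)+(u\cdot y):=x\cdot y.\]
The operation $+$ has the neutral element $0:=u\cdot u$. Its graph is pp-definable in $\rel H$, so $w$ commutes with it.

Let $e(x):=w(x,0,\dots,0)$. A tuple is the sum of $n$ tuples with at most one non-zero entry each, in any order and with any bracketing. So $w(x_1,\dots,x_n)$ is the sum of the $e(x_j)$, in any order and with any bracketing. As $x=w(x,\dots,x)$ is determined by $e(x)$, the map $e$ is a bijection. It follows that $+$ is commutative and associative, and hence an abelian group operation. Then $x=n\,e(x)=0$ for all $x$, contradicting $|H|\geq2$.
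\end{proof}

\section{Solving Consistent Instances}\label{sect:solve}

We keep the setting of Section~\ref{sect:trees} and assume that $\rel A$ pp-constructs no $\rel L_p$. Thus neither pattern is definable. We shrink the sets $\Lambda_X$ to singletons, while maintaining a weak form of consistency.

\subsection{Prague systems}

Let $(P_X)$ be a family of non-empty definable sets $P_X\subseteq\Lambda_X$, one for each face. For $B\subseteq P_X$, let $B+(X,Y)$ be the set of labels in $P_Y$ with a neighbour in $B$. A \emph{walk} is a sequence $p$ of faces, and $B+p$ is defined by iteration. We write $p+q$ for concatenation and $kp$ for $k$-fold repetition.

Let $p$ be a closed walk at $X$. Two labels $a,b\in P_X$ are \emph{$p$-connected} if $b\in\{a\}+q$ for some closed walk $q$, possibly of length zero, which uses only steps of $p$ and their reverses. This is an equivalence relation.

\begin{definition}
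The family $(P_X)$ is a \emph{Prague system} if the following hold.
\begin{itemize}
\item[(P1)] $P_X+(X,Y)=P_Y$ for all faces $X,Y$.
\item[(P2)] For every closed walk $p$ there is $k_0\geq1$ such that $b\in\{a\}+kp$ for all $k\geq k_0$ and all $p$-connected $a,b$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:start}
The family $(\Lambda_X)$ is a Prague system.
\end{lemma}

\begin{proof}
By $3K$-consistency, (P1) holds, and any two neighbours have a common neighbour in every $\Lambda_Z$. By induction on the length, this gives $B+q\supseteq B+(X,Y)$ for every walk $q$ from $X$ to $Y$.

Let $p$ be closed at $X$. The sets $\{a\}+kp$ increase with $k$, so they stabilize at a set $B$ with $B+p=B$. For a face $Y$ on $p$ put $B_Y:=B+(X,Y)$. Splitting $p$ at $Y$ shows that $B_Y+(Y,X)\subseteq B$.

Now let $Y,Z$ be faces on $p$, and let $c\in B_Y$ have the neighbour $c'\in\Lambda_Z$. A common neighbour of $c$ and $c'$ in $\Lambda_X$ lies in $B$, so $c'\in B_Z$. Hence every label $p$-connected to $a$ lies in $B$.
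\end{proof}

For the rest of this section, $(P_X)$ is a Prague system.

\begin{lemma}\label{lem:unique}
If $B,B'\subseteq P_X$ and $p,q$ are closed walks at $X$ with $B+p=B'$ and $B'+q=B$, then $B=B'$.
\end{lemma}

\begin{proof}
Each $b'\in B'$ is $(p+q)$-connected to an element of $B$. By (P2), $b'\in B+k(p+q)=B$ for large $k$. The other inclusion is symmetric.
\end{proof}

\subsection{The absorbing case}

Let $B\subseteq P_X$ be definable. A relation $S\subseteq P_X^n$ is \emph{$B$-essential} if it misses $B^n$ but, for each $j$, contains a tuple with all entries except the $j$-th in $B$. Restricting a coordinate to $B$ and projecting it away preserves this property. We say that $B$ is \emph{absorbing} if $\emptyset\neq B\neq P_X$ and the arities of definable $B$-essential relations are bounded.

\begin{lemma}\label{lem:absorb}
If some $P_X$ has an absorbing subset, then there is a strictly smaller Prague system.
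\end{lemma}

\begin{proof}
Let $B\subseteq P_X$ be absorbing, and let $B':=B+(X,Y)$. If $B'\neq P_Y$, then $B'$ is absorbing. Indeed, composing each coordinate of a $B'$-essential relation with the neighbour relation between $P_Y$ and $P_X$ gives a $B$-essential relation, by (P1).

Consider the digraph on the pairs $(X,B)$ with $B$ absorbing in $P_X$, with an arc to $(Y,B+(X,Y))$ whenever this set is proper. Take a strongly connected component with no outgoing arc. By Lemma~\ref{lem:unique}, it contains at most one pair $(X,P'_X)$ for each face $X$. For all other faces put $P'_X:=P_X$. Then $P'_X+(X,Y)$, computed in the old system, is $P'_Y$ or $P_Y$. So the new system satisfies (P1).

To verify (P2), let $a,b$ be $p$-connected in the new system, and let $k_0$ be the constant for $p$ in the old one. Let $n$ be large and $k\geq nk_0$. View $kp$ as a tree formula whose nodes are restricted to the old sets, with $a$ and $b$ prescribed at the ends. Mark $n$ segments in it, each a copy of $k_0p$, with disjoint interiors.

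For each segment, there is a realization that lies in the new sets outside the interior of that segment. To find it, proceed within the new system from $a$ to the beginning of the segment, and backwards from $b$ to its end. The two labels reached are $p$-connected, so they can be joined in the old system.

Suppose that no realization lies entirely in the new sets. Take a minimal set $J$ of nodes which cannot all be in their new sets at once. It meets the interior of each segment, so $|J|\geq n$. Let $Y$ be the face occurring most often in $J$. Make the nodes of $J$ with face $Y$ the ports, and restrict the other nodes of $J$ to their new sets. This defines a $P'_Y$-essential relation, of arity at least $n$ divided by the number of faces. For large $n$ this contradicts the fact that $P'_Y$ is absorbing.
\end{proof}

\subsection{Linked relations}

A relation $S\subseteq P_X\times P_Y$ is \emph{subdirect} if both of its projections are onto, and \emph{linked} if it is moreover connected as a bipartite graph. For a definable subdirect $S$, the partition of $P_X$ by connected components is definable, being a power of $S\circ S^{-1}$.

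\begin{lemma}\label{lem:linked}
Suppose that no $P_X$ has an absorbing subset. Then every definable linked relation $S\subseteq P_X\times P_Y$ equals $P_X\times P_Y$.
\end{lemma}

\begin{proof}
Suppose that $S$ is not full. We construct the clause pattern in three steps.

\emph{Step 1: a centre.} Repeatedly replacing $S$ by $S\circ S^{-1}$ eventually gives a full relation. Take the last relation that is not full, and transpose it. This is a definable subdirect relation $S\subsetneq P\times P'$, between two sets of the system, such that any two elements of $P'$ are $S$-related to a common element of $P$.

Let $m\geq 2$ be the largest number at most $|P'|$ such that the same holds for any $m$ elements of $P'$. If $m=|P'|$, then some element of $P$ is related to all of $P'$. Otherwise, choose $m+1$ elements of $P'$ for which it fails, and fix $m-1$ of them. Replace $S$ by the relation on $P'$ which holds for $y,y'$ if some element of $P$ is related to $y$, to $y'$, and to the fixed elements. This relation is definable, reflexive, and not full, and it relates each fixed element to everything.

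In either case we have a definable subdirect $S\subsetneq P\times P'$ for which the set
\[C:=\{a\in P\mid S(a)=P'\}\]
is non-empty. Here $S(a):=\{y\mid(a,y)\in S\}$. The set $C$ is proper and definable.

\emph{Step 2: a disjunction.} For $a\in P\setminus C$, an \emph{$a$-witness} is a definable relation $T\subseteq P^n$ which misses $C^n$ and, for each $j$, contains a tuple with $j$-th entry $a$ and all other entries in $C$. Since $C$ is not absorbing, the pigeonhole principle gives an $a$ with witnesses of all arities. Choose such an $a$ with $B:=S(a)$ maximal under inclusion.

Call $e\in P$ \emph{large} if $B\subsetneq S(e)\subsetneq P'$. By the choice of $a$, there is $n_0\geq 1$ such that no large element has a witness of arity $n_0$.

Take an $a$-witness $T$ of very large arity. Restrict each coordinate to the definable set $\{e\mid S(e)\supseteq B\}$, which contains $a$ and $C$. For a set $J$ of one, two, or three coordinates, let $\lambda(J)$ be the set of tuples of large elements on $J$, listed in the order of the coordinates, which extend to a tuple of $T$ with entries in $C$ outside $J$. By Ramsey's theorem there is a set $H$ of $n_0+2$ coordinates on whose subsets $\lambda(J)$ depends only on $|J|$.

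We claim that all these sets $\lambda(J)$ are empty. Otherwise, let $s$ be the least size for which they are not, and let $(e_1,\dots,e_s)$ be a member. Prescribe $e_1,\dots,e_{s-1}$ at the first $s-1$ coordinates of $H$, keep the next $n_0$ coordinates of $H$, and restrict all others to $C$. The resulting relation misses $C^{n_0}$: for $s=1$ because $T$ is a witness, and for $s>1$ by the minimality of $s$. So it is an $e_s$-witness of arity $n_0$, a contradiction.

Keep three coordinates of $H$ and restrict the others to $C$. Every tuple of the resulting relation has an entry outside $C$, and by the claim not all such entries are large. So it has an entry $e$ with $S(e)=B$. Compose each of the three coordinates with $S$. Every tuple of the new relation has an entry in $B$. Conversely, the tuples with one entry $a$ and two entries in $C$ produce all triples over $P'$ with an entry in $B$. Thus the relation $O$ of Lemma~\ref{lem:clause} is definable on $P'$.

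\emph{Step 3: an exclusion.} The set $B$ is definable, non-empty, and proper in $P'$. It is not absorbing, so there is a definable binary $B$-essential relation $N$. By Lemma~\ref{lem:clause}, $\rel A$ pp-constructs $\rel L_2$, a contradiction.
\end{proof}

\subsection{The case without absorption}

An equivalence relation on $P_X$ is \emph{maximal} if it is maximal among the definable equivalence relations with at least two classes. We call a relation on its classes definable if its preimage is.

\begin{lemma}\label{lem:independent}
Suppose that no set of the system has an absorbing subset. Let $\alpha$ be maximal on $P_X$, and let $Q:=P_X/\alpha$. If a definable $G\subseteq Q^3$ projects onto $Q^2$ in each pair of coordinates, then $G=Q^3$.
\end{lemma}

\begin{proof}
For $c\in Q$, the relation $G_c:=\{(a,b)\mid(a,b,c)\in G\}$ is definable and subdirect. By the maximality of $\alpha$ it is a bijection or it is linked. In the latter case it is full by Lemma~\ref{lem:linked}.

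Suppose that some $G_c$ is full. For each $b$, the relation $\{(a,c')\mid(a,b,c')\in G\}$ is subdirect and contains $Q\times\{c\}$. So it is linked, and hence full. This gives $G=Q^3$.

Otherwise every $G_c$ is a bijection. By symmetry, the same holds when either of the other coordinates is fixed. Then $G$ is the graph of a quasigroup, which Lemma~\ref{lem:latin} excludes.
\end{proof}

\begin{lemma}\label{lem:class}
Suppose that no set of the system has an absorbing subset, and that $|P_X|\geq2$ for some $X$. Then there is a strictly smaller Prague system.
\end{lemma}

\begin{proof}
Let $\beta$ be maximal on some $P_Y$, and let $Z$ be a face. Let $T\subseteq P_Y\times P_Z$ be the composition of $\beta$ with the neighbour relation. Its connected components induce on $P_Y$ a definable equivalence relation containing $\beta$. So there are two possibilities.
\begin{itemize}
\item The relation $T$ is linked, and hence full. Then every label of $P_Z$ has a neighbour in every $\beta$-class. We call the step $(Y,Z)$ \emph{free}.
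\item Every label of $P_Z$ has neighbours in exactly one $\beta$-class. Then the neighbour relation induces a bijection between the classes of $\beta$ and those of $\gamma:=T^{-1}\circ T$. The relation $\gamma$ is maximal, since coarser definable equivalence relations can be transported back along $T$. We call the step \emph{rigid}.
\end{itemize}

Choose a maximal $\alpha$ on $P_X$ and put $Q:=P_X/\alpha$. Propagate $\alpha$ along rigid steps, and let $\cX$ be the set of faces reached. Rigid steps are reversible. So by Lemma~\ref{lem:unique}, two such walks from $X$ to $Y$ give the same image of each $\alpha$-class. We thus obtain surjections $\pi_Y\colon P_Y\to Q$ for $Y\in\cX$, with maximal kernels.

A step from $Y\in\cX$ is either free, or it is rigid, ends in $\cX$, and preserves the value of $\pi$. In particular, a step between two faces of $\cX$ is of the same kind in both directions.

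Fix $c\in Q$. Put $P'_Y:=\pi_Y^{-1}(c)$ for $Y\in\cX$, and $P'_Y:=P_Y$ otherwise. These sets are definable, and the description of the steps gives (P1).

To verify (P2), let $a,b$ be $p$-connected in the new system, and let $k_0$ be the constant for $p$ in the old one. If $p$ avoids $\cX$ or has only rigid steps, then every old realization of $kp$ starting at $a$ lies in the new sets, and we are done. Otherwise, let $k\geq3k_0+4$.

A \emph{run} of $kp$ is a maximal sequence of consecutive nodes with faces in $\cX$ that are joined by rigid steps. In each realization, $\pi$ is constant on each run. Consider the old realizations from $a$ to $b$. On a run containing an end of the walk, $\pi$ has the value $c$. Number the other runs $1,\dots,m$, and let $G\subseteq Q^m$ be the set of value vectors which occur on them. This relation is definable, since the values can be transported to $X$ along rigid steps. It suffices to show that $G=Q^m$.

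Mark three copies of $k_0p$ in the walk, separated from each other and from both ends by at least one copy of $p$. Let $J_1,J_2,J_3$ be the sets of runs meeting these segments. They are disjoint, because $p$ has a step which is not rigid.

For each $j$, the projection of $G$ onto the coordinates outside $J_j$ is full. Indeed, proceed from $a$ to the beginning of the $j$-th segment, and backwards from $b$ to its end. Whenever a new run is entered, the reverse step is free, so we can choose the value of that run at will. The two labels reached are $p$-connected and can be joined in the old system.

Suppose that $G\neq Q^m$, and take a minimal set $J$ of coordinates on which its projection is not full. Then $J$ meets each $J_j$, so $|J|\geq3$. Take a tuple missing from this projection, and prescribe its values at all but three coordinates of $J$. The resulting ternary relation is not full, but by the minimality of $J$ its binary projections are. This contradicts Lemma~\ref{lem:independent}.
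\end{proof}

\section{Applications: The Characterization of Bounded Width}\label{sect:app}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (3) implies (1), and (1) implies (2) by Theorem~\ref{thm:known}. Assume (2), and let $(D_U)$ be a $3K$-consistent family for an instance $\varphi$ with variables $V$.

Being forced equal by the family is an equivalence relation on $V$. Replace each variable by a representative of its class. The family restricted to the representatives is reduced. It is consistent for the new instance, because the variables of a conjunct together with their representatives form a set of size at most $2K$. A solution of the new instance gives one of $\varphi$, so we may assume that $(D_U)$ is reduced.

Choose linear orders $\prec_i$ extending the partial orders $\preceq_i$. By Proposition~\ref{prop:skeleton}, we may assume that the family consists of increasing tuples. Start with the Prague system of Lemma~\ref{lem:start}, and apply Lemmas~\ref{lem:absorb} and~\ref{lem:class} as long as possible. We end with a Prague system of singletons $P_X=\{t_X\}$.

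By (P1), $t_Y$ restricts to $t_X$ whenever $X\subseteq Y$. So these labels are the substructures of size at most $K$ of a single ordered $\tau$-structure on $V$. Since $K$ bounds the sizes of the members of $\mathcal F$, this structure belongs to $\cK$ and embeds into $\rel B$. The embedding maps each face $X$ into $D_X$, and therefore satisfies every conjunct of $\varphi$.
\end{proof}

The proof gives more than satisfiability. When (2) holds, a solution can be chosen to make only the forced identifications and to realize any linear extensions of the forced orders.

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
By Theorems~\ref{thm:main} and~\ref{thm:known}(1), either $\Csp(\rel L_p)$ for some $p$ or $\Csp(\mathbb Q;\Rmin)$ reduces to $\Csp(\rel A)$. The former is hard for $\mathrm{Mod}_p\mathrm L$~\cite{BDHM}. We recall why the latter is hard for $\mathrm P$.

Take a monotone circuit with binary gates and constant inputs, and use its gates as variables. Require an and-gate to exceed both of its inputs, an or-gate to exceed one of its inputs, and each false input to exceed the output gate. These constraints are expressible with $\Rmin$. If the output is true, list the true gates and then the false gates, each in topological order; this is a solution. If the output is false, every false gate has to exceed a false gate, which is impossible.
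\end{proof}

\begin{example}
Let $\rel B$ be the ordered random graph, with edge relation $E$. Let $\rel A$ consist of $<$, $E$, the complement of $E$, and the relation $E(x,y)\rightarrow u<v$. Its CSP has bounded width: one only has to collect the order atoms triggered by the required edges, test them for a cycle, and check that no required edge is a loop or is forbidden.

Adding $\neg E(x,y)\rightarrow u<v$ brings in the second obstruction, since
\[
\exists x,y\ \big((E(x,y)\rightarrow q<p)\wedge(\neg E(x,y)\rightarrow q'<p)\big)
\]
defines $\Rmin(p,q,q')$. By Theorem~\ref{thm:main}, whichever finite set of first-order definable relations is added to $\rel A$, bounded width can only be lost by pp-constructing $(\mathbb Q;\Rmin)$ or linear equations.
\end{example}

\end{document}
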